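# Multiplicity one and regularity of tangent flows under a local $L^p$ curvature bound, $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Wang proved that tangent flows at the first singular time of a closed embedded mean curvature flow in $\mathbb R^{n+1}$ are smooth and have multiplicity one if $\sup_t\int_{M_t}|A|^n<\infty$. We prove multiplicity one, in every dimension, when the curvature of the rescaled flow is locally bounded in spacetime $L^p$ for some $p>2$. The singular set of the shrinker then has zero $\mathcal H^{n-p}$ measure, and it is empty if $p\ge n$. For $n\ge3$, the local $L^n$ bound is necessary and sufficient for all tangent flows to be smooth with multiplicity one. At the endpoint $p=2$, higher multiplicity forces a definite amount of $|A|^2$ to concentrate.

## 1. Introduction

Let $M_t\subset\mathbb R^{n+1}$, $0\le t<T<\infty$, $n\ge2$, be a smooth mean curvature flow of closed embedded hypersurfaces. Fix $x_0\in\mathbb R^{n+1}$. The rescaled flow and the Gaussian area measure are
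$$\Sigma_\tau=e^{\tau/2}(M_{T-e^{-\tau}}-x_0),\qquad d\gamma=(4\pi)^{-n/2}e^{-|x|^2/4}\,d\mathcal H^n .$$
A tangent flow $\{\mu_t\}_{t<0}$ at $(x_0,T)$ is a Brakke limit of flows
$$M^j_t=r_j^{-1}(M_{T+r_j^2t}-x_0),\qquad r_j\to0 .$$
Put $\Sigma=\operatorname{spt}\mu_{-1}$. The tangent flow has *multiplicity one* if $\mu_{-1}=\mathcal H^n\llcorner\Sigma$. We write $\operatorname{sing}\Sigma$ for the set of points near which $\Sigma$ is not a smooth embedded hypersurface.

### Previous results

For $n=2$, Ilmanen [I2] proved that $\Sigma$ is smooth, and Bamler and Kleiner [BK] proved multiplicity one. Sun, Wang and Xue [SWX] recently gave a second proof of multiplicity one at the first singular time. These results need no curvature hypothesis, and we claim nothing new for $n=2$. For mean convex flows in all dimensions, both conclusions are due to White [W1].

For $n\ge3$, Han and Wang [HW1] proved that $\Sigma$ is smooth if
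$$\sup_{t<T}\int_{M_t}|A|^n<\infty. \tag{1.1}$$
In [HW2] they showed that (1.1) also gives multiplicity one, and that the tangent flow at a singular point is then unique and compact. To our knowledge this is the strongest previous result under an integral curvature bound. By its own conclusion, (1.1) fails at every singularity with a noncompact model, including the standard neckpinch.

### New results

**Theorem 1.** *Let $p>2$ and $a\ge0$. Suppose that*
$$\limsup_{\tau\to\infty}\int_\tau^{\tau+1}\!\!\int_{\Sigma_s\cap B_R}\big(|A|-a|H|\big)_+^p\,d\mathcal H^n\,ds<\infty\qquad\text{for every }R. \tag{1.2}$$
*Then every tangent flow at $(x_0,T)$ has multiplicity one, and the convergence to it is smooth away from its singular set. Moreover:*

1. *if $p<n$, then $\mathcal H^{n-p}(\operatorname{sing}\Sigma)=0$;*
2. *if $p\ge n$, then $\Sigma$ is a smooth properly embedded self-shrinker.*

By scale invariance, (1.1) implies (1.2) with $p=n$ and $a=0$. Hypothesis (1.2) is weaker in three ways.

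- The exponent needed for multiplicity one does not depend on the dimension.
- The bound is averaged in time and concerns only the regions $|x-x_0|<R\sqrt{T-t}$, with arbitrary dependence on $R$.
- Only the excess of $|A|$ over a multiple of $|H|$ is controlled.

**Theorem 2 (the endpoint $p=2$).** *There is $\varepsilon=\varepsilon(n)>0$ such that if*
$$\sup_R\ \lim_{L\to\infty}\ \limsup_{\tau\to\infty}\int_\tau^{\tau+1}\!\!\int_{\Sigma_s\cap B_R\cap\{|A|>L\}}|A|^2\,d\gamma\,ds<\varepsilon, \tag{1.3}$$
*then every tangent flow at $(x_0,T)$ has multiplicity one, and $\dim_{\mathcal H}\operatorname{sing}\Sigma\le n-2$.*

**Corollary 3.**

(a) *Let $n\ge3$. All tangent flows at $(x_0,T)$ are smooth with multiplicity one if and only if (1.2) holds with $p=n$ and $a=0$.*

(b) *All tangent flows at $(x_0,T)$ are smooth with multiplicity one if one of the following holds in a neighbourhood $U$ of $x_0$:*

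- *$|A|\le a|H|+C(T-t)^{-1/2}$, with no sign condition on $H$;*
- *the scalar curvature satisfies $\mathrm{Scal}\ge -C(T-t)^{-1}$;*
- *$n\ge3$ and $\sup_t\int_{M_t\cap U}(\mathrm{Scal}_-)^{n/2}<\infty$.*

Smoothness does need a hypothesis, because singular minimal cones occur as tangent flows for $n\ge7$ [V, L]. A nonflat minimal cone with smooth link has $A\in L^p_{\rm loc}$ exactly when $p<n$, which matches the threshold in Theorem 1. We do not prove the unconditional multiplicity one conjecture for $n\geq 3$, nor uniqueness of the tangent flow under (1.2).

### Method

The inscribed-ball curvature of Andrews [An] and Brendle [B1] satisfies a parabolic inequality with reaction term $|A|^2\kappa$. We flatten the ball near its far pole and add the resulting quantities for the two sides of the hypersurface. This replaces the reaction term by $C|A|^3$ and retains a good gradient term (Proposition 4). The new reaction term does not grow when two sheets approach each other.

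The idea of integrating the logarithm of a sheet separation against the Gaussian comes from [BK]. It is also used in [HW2], whose introduction sketches a variant with round tangent balls under (1.1). Our argument needs no prior regularity of the limit. We prove multiplicity one first, and obtain regularity by applying the same estimate at the points of the tangent flow.

## 2. Standard facts

Unless indicated otherwise, $C$ depends only on $n$.

**(F1)** By Huisken's monotonicity formula [Hu], there is $\Lambda<\infty$ such that every translate $N$ of a dilate of any $M_t$ has $\gamma(N)\le\Lambda$. Consequently
$$\mathcal H^n(N\cap B_r(y))\le C\Lambda r^n,\qquad \gamma(N\setminus B_R)\le\delta_R:=2^{n/2}\Lambda e^{-R^2/8}.$$
All closed hypersurfaces below are of this form.

**(F2)** ([Hu, I1, I2].) After passing to a subsequence, $\mathcal H^n\llcorner M^j_t\to\mu_t$ for every $t<0$. Here $\mu_t$ is the dilate of $\mu_{-1}$ by $\sqrt{-t}$, and it is the weight of an integral varifold with $\vec H=x^\perp/2t$. The integral of $|\vec H-x^\perp/2t|^2$ over the flow $M^j_t$ tends to zero on compact subsets of $\mathbb R^{n+1}\times(-\infty,0)$.

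**(F3)** (Allard [Al] and elliptic regularity.) Consider integral varifolds with $\vec H=(cx+v)^\perp$, where $c\in\mathbb R$ and $v\in\mathbb R^{n+1}$. Points of density one are regular. In particular, such a varifold of multiplicity one is regular almost everywhere. If a sequence of them, with $c$ and $v$ bounded, converges to a limit of multiplicity one, then it converges smoothly near the regular points of the limit.

**(F4)** (Brakke's regularity theorem, see White [W2].) Suppose smooth flows converge as Brakke flows, and the limit is smooth with multiplicity one in an open subset of spacetime. Then the convergence is smooth there.

**(F5)** (Brendle [B2, Corollary 2].) On a closed hypersurface put $\phi=\vec H+x^\perp/2$. For positive smooth $u$, and by approximation for nonzero Lipschitz $u$,
$$\int u^2\log\frac{u^2}{\int u^2d\gamma}\,d\gamma\le\int\big(4|\nabla u|^2+u^2|\phi|^2\big)d\gamma .$$
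By Jensen's inequality, the left side is at least $-\log\gamma(\{u\ne0\})\int u^2d\gamma$. Hence
$$\int u^2d\gamma\le\int\big(4|\nabla u|^2+u^2|\phi|^2\big)d\gamma\qquad\text{if }\gamma(\{u\ne0\})\le e^{-1}. \tag{2.1}$$

## 3. A modified inscribed curvature

Parametrize the flow by $F$ with $\partial_tF=\vec H$. Let $g$ be the induced metric, $\nu$ a unit normal, and $A=-d\nu$. We regard $A$ both as an operator and as a bilinear form. With $\square=\partial_t-\Delta$, the standard evolution equations are
$$\square F=0,\qquad\square\nu=|A|^2\nu,\qquad\square A=|A|^2A,$$
the last one for the operator.

Put $\beta_0=1/30$ and $\beta_1=1/10$. Fix a smooth function $\alpha$ on $[0,\pi/2)$ with
$$\alpha=0\ \text{ on }[0,\beta_0],\qquad\alpha(\beta)=\beta\ \text{ for }\beta\ge\beta_1,\qquad0\le\alpha(\beta)\le\beta,\qquad0\le\alpha'\le2 .$$
For example, mollify $\min\{\beta,2(\beta-1/25)_+\}$. Define $\chi$ on $[0,\pi]$ by
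$$\chi(\beta)=2\cos\beta\ \text{ for }\beta\ge\beta_1,\qquad(\log\chi)'=-\tan\alpha\ \text{ on }[0,\pi/2).$$
Then $\chi$ is constant on $[0,\beta_0]$, and $1\le\chi\le2$ on $[0,\beta_1]$. The function
$$\zeta(z,\nu)=\frac{\chi(\angle(z,\nu))}{|z|}$$
is smooth on $(\mathbb R^{n+1}\setminus\{0\})\times S^n$. It equals $2\langle z,\nu\rangle/|z|^2$ when the angle is at least $\beta_1$. Define
$$\kappa_\pm(x,t)=\max\Big\{0,\ \sup_{y\ne x}\zeta\big(F(y,t)-F(x,t),\pm\nu(x,t)\big)\Big\},\qquad\kappa=\kappa_++\kappa_- .$$
The function $\kappa$ is positive and scales like $|A|$.

To examine the diagonal, write $y=x+rv$ in a coordinate chart, with $v\in S^{n-1}$ and $r$ small. The quotients $(F(y)-F(x))/r$ and $\langle F(y)-F(x),\nu(x)\rangle/r^2$ are smooth up to $r=0$, and the first does not vanish. So the function under the supremum extends smoothly to $r=0$, with value $\pm A(v,v)/g(v,v)$.

Thus $\kappa_\pm$ is locally the maximum of a compact family of smooth functions of $(x,t)$. It is therefore locally Lipschitz and semiconvex, and it is twice differentiable almost everywhere by Alexandrov's theorem. The values on the diagonal, and the bound $\chi\ge\cos\beta$ on $[0,\pi/2]$, give
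$$\kappa_\pm g\mp A\ge0,\qquad|A|\le\sqrt n\,\kappa,\qquad|\langle y-x,\nu(x)\rangle|\le\kappa(x)|y-x|^2\quad(x,y\in M_t). \tag{3.1}$$

**Proposition 4.** *Almost everywhere,*
$$\square\kappa\le-\frac32\frac{|\nabla\kappa|^2}{\kappa}+C|A|^3 .$$

*Proof.* Fix a point $(\bar x,\bar t)$ where both $\kappa_\pm$ are twice differentiable, and put $S=\kappa_+g-A\ge0$ there. We claim that for every tangent vector $w$,
$$\square\kappa_+\le\tfrac74\big(S(w,w)-2\langle\nabla\kappa_+,w\rangle\big)+C|A|^3+C|A|^2|w|. \tag{3.2}$$
Reversing $\nu$ gives the same inequality for $\kappa_-$, with $\kappa_-g+A$ in place of $S$. The two forms add up to $\kappa g$. Adding the two inequalities with $w=\nabla\kappa/\kappa$ gives
$$\square\kappa\le-\frac74\frac{|\nabla\kappa|^2}\kappa+C|A|^3+C|A|^2\frac{|\nabla\kappa|}{\kappa}.$$
Young's inequality and $|A|\le\sqrt n\,\kappa$ then prove the proposition.

To prove (3.2), we use smooth functions $b\le\kappa_+$ with equality at $(\bar x,\bar t)$. At that point $\nabla b=\nabla\kappa_+$ and $\square\kappa_+\le\square b$. If $\kappa_+(\bar x,\bar t)=0$, take $b=0$. Otherwise there are two cases.

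**Case 1: the maximum is attained on the diagonal.** Then $\lambda=\kappa_+(\bar x,\bar t)$ is the largest eigenvalue of $A$. Let $e$ be a unit eigenvector. For $y=\exp_{\bar x}(re)$, Taylor expansion gives
$$\zeta\big(F(y)-F(\bar x),\nu(\bar x)\big)=\lambda+\tfrac r3(\nabla_eA)(e,e)+O(r^2).$$
This is at most $\lambda$ for both signs of $r$, so $(\nabla_eA)(e,e)=0$.

Let $w'=w-\langle w,e\rangle e$. Choose a time-independent vector field $E$ with $E=e$ and $\nabla_vE=\langle v,e\rangle w'$ at $(\bar x,\bar t)$. Put
$$b=\frac{A(E,E)}{|E|^2}=\lambda+\frac{\langle(A-\lambda)E,E\rangle}{|E|^2}.$$
At our point, $(A-\lambda)e=0$ and $\nabla|E|^2=0$. Hence $\nabla b=(\nabla A)(e,e)$, and
$$\square b=|A|^2\lambda-4(\nabla_eA)(e,w')+2S(w',w')=|A|^2\lambda-4\langle\nabla b,w\rangle+2S(w,w).$$
The last step uses the Codazzi equation, $\nabla_eb=0$ and $Se=0$. So $\square\kappa_+\le|A|^3-4\langle\nabla\kappa_+,w\rangle+2S(w,w)$ for every $w$. Replacing $w$ by $7w/8$ gives (3.2).

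**Case 2: the maximum is attained at $\bar y\ne\bar x$.** Write $F(\bar y)-F(\bar x)=\varrho\,\omega$, where $\varrho>0$ and
$$\omega=\cos\beta\,\nu+\sin\beta\,e,\qquad\omega'=-\sin\beta\,\nu+\cos\beta\,e .$$
Here $\beta\in[0,\pi/2)$, and $e$ is a unit tangent vector at $\bar x$. Put $\alpha=\alpha(\beta)$ and $\theta=\beta+\alpha$. We have
$$D_z\log\zeta=-\varrho^{-1}(\omega+\tan\alpha\,\omega'). \tag{3.3}$$
By maximality this vector is normal to the hypersurface at $\bar y$. So $\cos\theta\,\nu+\sin\theta\,e$ is a unit normal there.

Let $\mathcal R:T_{\bar x}M\to T_{\bar y}M$ be the isometry that sends $e$ to $\cos\theta\,e-\sin\theta\,\nu$ and fixes the tangent vectors orthogonal to $e$. Using the metric at time $\bar t$, set
$$Y=\exp_{\bar y}\circ\,\mathcal R\circ\exp_{\bar x}^{-1},\qquad z(x,t)=F(Y(x),t)-F(x,t),\qquad b=\zeta(z,\nu).$$
Put $\varphi=(\beta-\alpha)/2$. At $(\bar x,\bar t)$,
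$$\square z=0,\qquad\nabla_vz=\langle v,e\rangle\,\xi,\qquad\xi=\mathcal Re-e=-2\sin\tfrac\theta2\,(\cos\varphi\,\omega-\sin\varphi\,\omega').$$
Below, $c_*>0$ is a sufficiently small constant depending only on $n$.

*Case 2a: $\beta>\beta_1$.* This is essentially the computation of [An, B1]. Here $\xi=-2\sin\beta\,\omega$, and $b|z|^2=2\langle z,\nu\rangle$ near our point. We have
$$\nabla|z|^2=-4\varrho\sin\beta\,e,\qquad\square|z|^2=-8\sin^2\beta,$$
$$\nabla\langle z,\nu\rangle=-\varrho\sin\beta\,(be+Ae),\qquad\square\langle z,\nu\rangle=|A|^2\langle z,\nu\rangle-4\sin^2\beta\,A(e,e).$$
Put $v=2\varrho^{-1}\sin\beta\,e=b\tan\beta\,e$. Differentiating $b|z|^2=2\langle z,\nu\rangle$ gives
$$\nabla b=Sv,\qquad\square b=|A|^2b-2S(v,v).$$
Since $S\ge0$, we have $-S(v,v)\le S(w,w)-2\langle\nabla b,w\rangle$. So it remains to check that
$$|A|^2b-\tfrac14S(v,v)\le C|A|^3 .$$
This is clear if $|A|>c_*b$. If $|A|\le c_*b$, then $S(v,v)\ge\frac12b^3\tan^2\beta_1$, and the left side is negative.

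*Case 2b: $\beta\le\beta_1$.* Now $1\le b\varrho\le2$. In the frame $(\omega,\omega')$, the restriction of $-D_z^2\log\zeta$ to the plane of $\nu$ and $e$ is
$$\frac1{\varrho^2}\begin{pmatrix}-1&-\tan\alpha\\-\tan\alpha&1+\alpha'\sec^2\alpha\end{pmatrix}.$$
Put $f=\log b$ and $\ell=|\xi|/\varrho\le2b$. The chain rule and (3.3) give
$$\nabla f=\ell(\cos\varphi-\tan\alpha\sin\varphi)\,e+E_1,\qquad
\square f=\ell^2\Big(-\frac{\cos\beta}{\cos\alpha}+\frac{\alpha'\sin^2\varphi}{\cos^2\alpha}\Big)+E_2 .$$
Since $\alpha\le\beta\le1/10$, $\varphi\le1/20$ and $\alpha'\le2$, the first bracket lies in $[0,1]$ and the second is less than $-0.98$.

The terms $E_1,E_2$ come from the dependence of $\zeta$ on $\nu$. They satisfy
$$|E_1|\le C|A|,\qquad|E_2|\le C(b|A|+|A|^2).$$
They vanish if $\beta<\beta_0$, because $\chi$ is constant there. If instead $\beta\ge\beta_0$, then $\ell\ge b\sin(\beta_0/2)$.

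Suppose $|A|\le c_*b$. In both ranges of $\beta$ we obtain
$$|\nabla f|\le1.01\,\ell,\qquad\square f\le-0.97\,\ell^2\le-0.9|\nabla f|^2 .$$
Hence $\square b=b(\square f-|\nabla f|^2)\le-1.9|\nabla b|^2/b$. Also $S\ge0.95\,b\,g$, so
$$\tfrac74\big(S(w,w)-2\langle\nabla b,w\rangle\big)\ge-\frac{1.75}{0.95}\frac{|\nabla b|^2}b\ge\square b .$$

Suppose finally that $|A|>c_*b$. Then the same formulas give $|\nabla b|\le C|A|^2$ and $\square b\le C|A|^3$, and (3.2) follows from $S\ge0$. ∎

## 4. Persistence of thickness

For $K>0$ and a closed embedded hypersurface $N$, put
$$\psi_K=\frac{\kappa^{1/4}}{\kappa^{1/4}+K^{1/4}},\qquad m_K(N)=\int_N\psi_K\,d\gamma .$$
Both decrease in $K$. Call a sequence $N_j$ **thick** if
$$\lim_{K\to\infty}\limsup_{j\to\infty}m_K(N_j)=0 .$$
By (F1), this is equivalent to
$$\lim_{K\to\infty}\limsup_{j\to\infty}\mathcal H^n\big(N_j\cap B_R\cap\{\kappa>K\}\big)=0\qquad\text{for every }R. \tag{4.1}$$
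In particular, thickness is preserved by a fixed translation or dilation.

In this section, $\Sigma_\tau$ may be the rescaled flow about any spacetime point. We parametrize it with normal velocity $\phi=\vec H+x^\perp/2$, so that $\partial_\tau d\gamma=-|\phi|^2d\gamma$. Put
$$W(s)=\min\{s,1/s\}^{1/4},\qquad E_{K,R}(\tau)=\int_\tau^{\tau+1}\!\!\int_{\Sigma_s\cap B_{2R}}|A|^2\,W(|A|/K)\,d\gamma\,ds .$$

**Lemma 5.** *There is $C_0=C_0(n)$ with the following property. Let $R\ge1$ and $\tau_1\le\tau_2$. Suppose that $\delta_R\le\delta$, and that $E_{K,R}(\tau_1+i)\le\delta$ for all integers $0\le i\le\tau_2-\tau_1$. If $m_K(\Sigma_{\tau_1})+C_0\delta<1/50$, then*
$$m_K(\Sigma_{\tau_2})\le e^{-(\tau_2-\tau_1)/16}\,m_K(\Sigma_{\tau_1})+C_0\delta .$$

*Proof.* Let $\mathcal L=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$ and $f=\log\kappa$. Rescaling multiplies $\kappa$ by $e^{-\tau/2}$, so Proposition 4 becomes
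$$(\partial_\tau-\mathcal L)f\le-\tfrac12-\tfrac12|\nabla f|^2+C|A|^3/\kappa .$$
As a function of $f$, $\psi=\psi_K$ satisfies $\psi'=\frac14\psi(1-\psi)$ and $\psi''\ge-\frac14\psi'$. In particular $|\nabla\psi|^2/\psi\le\frac14\psi'|\nabla f|^2$. Since $|A|\le\sqrt n\,\kappa$, we also have
$$\psi'\frac{|A|}\kappa\le W(\kappa/K)\frac{|A|}\kappa\le C\,W(|A|/K).$$
Therefore, almost everywhere,
$$(\partial_\tau-\mathcal L)\psi\le-\tfrac18\psi(1-\psi)-\frac{|\nabla\psi|^2}\psi+C|A|^2W(|A|/K). \tag{4.2}$$

Take an ambient cutoff $\eta\in C_c^\infty(B_{2R};[0,1])$ with $\eta=1$ on $B_R$ and $|D\eta|\le2$. Put $h=\eta\sqrt\psi$ and $I(\tau)=\int h^2d\gamma$. Then $I$ is locally Lipschitz, $I\le m_K\le I+\delta_R$, and for almost every $\tau$,
$$I'=\int\big(\eta^2\partial_\tau\psi+2\psi\eta\langle D\eta,\phi\rangle-h^2|\phi|^2\big)d\gamma .$$
The function $\psi$ is semiconvex, so the singular part of its distributional Laplacian is nonnegative. Hence its pointwise derivatives satisfy
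$$\int\eta^2\mathcal L\psi\,d\gamma\le-\int2\eta\langle\nabla\eta,\nabla\psi\rangle\,d\gamma .$$
We combine this with (4.2) and the elementary inequalities
$$-2\eta\langle\nabla\eta,\nabla\psi\rangle-\eta^2\frac{|\nabla\psi|^2}\psi\le-2|\nabla h|^2+2|D\eta|^2,\qquad 2\psi\eta\langle D\eta,\phi\rangle\le\tfrac12h^2|\phi|^2+2|D\eta|^2 .$$
The result is
$$I'\le-\mathcal D+C\delta_R+C\int_{\Sigma_\tau\cap B_{2R}}|A|^2W(|A|/K)\,d\gamma, \tag{4.3}$$
where
$$\mathcal D=\int\Big(2|\nabla h|^2+\tfrac12h^2|\phi|^2+\tfrac18h^2(1-\psi)\Big)d\gamma .$$

Suppose $I\le1/50$. Then $u=(h-\frac14)_+$ satisfies $\gamma(\{u\ne0\})\le16I<e^{-1}$. By (2.1),
$$\mathcal D\ge\int\big(\tfrac12u^2+\tfrac18h^2(1-\psi)\big)d\gamma .$$
On $B_R$ we have $\psi=h^2$, and this integrand is at least $h^2/16$. Indeed, $u\ge h/2$ where $h\ge\frac12$, and $1-\psi\ge\frac34$ elsewhere. So $\mathcal D\ge(I-\delta_R)/16$.

Insert this in (4.3) and integrate, splitting the source term into unit time intervals. As long as $I\le1/50$ and $\tau\le\tau_2$, we get
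$$I(\tau)\le e^{-(\tau-\tau_1)/16}I(\tau_1)+C_1\delta,\qquad C_1=C_1(n).$$
Take $C_0=C_1+1$. By the smallness assumption, $I$ cannot reach $1/50$ on $[\tau_1,\tau_2]$, and the lemma follows. ∎

From now on, $\varepsilon=1/(400C_0)$. We state the next result for sequences of flows, so that it can also be applied at the points of a tangent flow.

**Proposition 6.** *Let $\Sigma^j_\tau$, $\tau\ge\tau_0$, be a sequence of rescaled flows. Suppose that $(\Sigma^j_\tau)_j$ is thick for each fixed $\tau$, and that*
$$\mathcal C:=\sup_R\lim_{L\to\infty}\limsup_{\tau\to\infty}\limsup_{j\to\infty}\int_\tau^{\tau+1}\!\!\int_{\Sigma^j_s\cap B_R\cap\{|A|>L\}}|A|^2\,d\gamma\,ds<\varepsilon .$$
*Then*
$$\lim_{K\to\infty}\limsup_{\tau\to\infty}\limsup_{j\to\infty}m_K(\Sigma^j_\tau)=0. \tag{4.4}$$

*Proof.* *Step 1: $m_K$ stays small.* Fix $\varepsilon'\in(\mathcal C,\varepsilon)$, and fix $R_1\ge1$ with $\delta_{R_1}<\varepsilon$. Choose $L$ and $\tau_1$ so that the inner $\limsup_j$ in the definition of $\mathcal C$, with radius $2R_1$, is less than $\varepsilon'$ for all $\tau\ge\tau_1$. Then choose $K_1$ so large that
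$$\varepsilon'+\Lambda L^2(L/K_1)^{1/4}<\varepsilon,\qquad\limsup_jm_{K_1}(\Sigma^j_{\tau_1})<\tfrac1{400}.$$
The first condition gives $\limsup_jE^j_{K_1,R_1}(\tau)<\varepsilon$ for every $\tau\ge\tau_1$. Each application of Lemma 5 involves only finitely many of these quantities. So the lemma, with $\delta=\varepsilon$, yields
$$\limsup_jm_{K_1}(\Sigma^j_\tau)\le\tfrac1{200}\qquad\text{for all }\tau\ge\tau_1. \tag{4.5}$$

*Step 2: choosing a good level.* Let $\delta\in(0,\varepsilon)$. Choose $R\ge1$ with $\delta_R<\delta$, and an integer $k$ with $e^{-k/16}<\delta$. Since $\mathcal C<\infty$, there is $B<\infty$ such that for all large $\tau$,
$$\limsup_j\int_{\tau-k}^{\tau+1}\!\!\int_{\Sigma^j_s\cap B_{2R}}|A|^2\,d\gamma\,ds<B .$$
Fix an integer $J>13B/\delta$. Note that $\sum_{l\in\mathbb Z}W(2^{-l}s)\le2/(1-2^{-1/4})<13$ for every $s$.

Take $\tau$ large, and then $j$ large. By the pigeonhole principle, some $K\in\{2K_1,\dots,2^JK_1\}$, depending on $\tau$ and $j$, satisfies
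$$\sum_{i=0}^kE^j_{K,R}(\tau-k+i)<\delta .$$
By (4.5), $m_K(\Sigma^j_{\tau-k})<1/100$. Lemma 5 on $[\tau-k,\tau]$ now gives
$$m_{2^JK_1}(\Sigma^j_\tau)\le m_K(\Sigma^j_\tau)\le(1+C_0)\delta .$$
The level $2^JK_1$ does not depend on $\tau$ or $j$, and $\delta$ was arbitrary. ∎

## 5. Multiplicity one

**Lemma 7.** *If $N_j$ is thick and $\mathcal H^n\llcorner N_j$ converges to the weight $\mu$ of an integral varifold, then $\mu$ has multiplicity one almost everywhere.*

*Proof.* Fix $K$, and let $G_j=N_j\cap\{\kappa\le K\}$ and $\rho=1/(2K)$. The hypersurface $N_j$ bounds a compact region. Let $\nu$ point into it. By (3.1), for $x\in G_j$ the open balls $B_\rho(x\pm\rho\nu(x))$ miss $N_j$. So the first lies inside the region and the second lies outside. For $x,y\in G_j$, it follows that
$$\big|\pm(x-y)+\rho(\nu(x)+\nu(y))\big|\ge2\rho$$
for both signs. Squaring and adding gives $|\nu(x)-\nu(y)|\le2K|x-y|$.

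Let $B$ be any ball of radius $r<1/(6K)$. For $x_*,x,y\in G_j\cap B$, the last estimate and (3.1) give
$$|\langle y-x,\nu(x_*)\rangle|\le6Kr|y-x| .$$
So the orthogonal projection to $\nu(x_*)^\perp$ is injective on $G_j\cap B$, and its inverse has Lipschitz constant at most $(1-36K^2r^2)^{-1/2}$. Hence
$$\mathcal H^n(G_j\cap B)\le(1-36K^2r^2)^{-n/2}\omega_nr^n,$$
where $\omega_n$ is the volume of the unit $n$-ball.

A subsequential limit $\mu^K\le\mu$ of $\mathcal H^n\llcorner G_j$ therefore has upper density at most one everywhere. It is rectifiable, so its multiplicity is at most one. If $q$ is the multiplicity of $\mu$, then
$$\int_{B_R}(q-1)_+\,d\mathcal H^n\le(\mu-\mu^K)(B_R)\le\limsup_j\mathcal H^n\big(N_j\cap B_R\cap\{\kappa>K\}\big).$$
Let $K\to\infty$ and use (4.1). ∎

**Proof of multiplicity one in Theorems 1 and 2.** For any number $\Phi\ge0$ and any $p\ge2$,
$$|A|^2\le4a^2\Phi^2+2^pL^{2-p}(|A|-a\Phi)_+^p\qquad\text{where }|A|>L. \tag{5.1}$$
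To see this, distinguish the cases $a\Phi\ge|A|/2$ and $a\Phi<|A|/2$.

Apply (5.1) on $\Sigma_\tau$ with $\Phi=|\phi|$. Then
$$(|A|-a|\phi|)_+\le(|A|-a|H|)_++a|x|/2, \tag{5.2}$$
and $\int_\tau^{\tau+1}\!\int|\phi|^2d\gamma\,ds\to0$ by Huisken's formula. So (1.2) with $p>2$ implies that the left side of (1.3) is zero. It therefore suffices to assume (1.3).

Apply Proposition 6 to the constant sequence $\Sigma^j_\tau=\Sigma_\tau$. It is thick for each $\tau$, because $\kappa$ is bounded on each slice. By (4.4), every sequence $\Sigma_{\tau_j}$ with $\tau_j\to\infty$ is thick. Since $M^j_t=\sqrt{-t}\,\Sigma_{\tau_j}$ with $e^{-\tau_j}=-r_j^2t$, we conclude that
$$(M^j_t)_j\ \text{ is thick for every }t<0. \tag{5.3}$$
Lemma 7 gives multiplicity one. The density is at least one at every point of the support, so $\mu_{-1}=\mathcal H^n\llcorner\Sigma$. By (F4), the convergence is smooth away from the relatively closed set
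$$\mathcal S=\{(\sqrt{-t}\,y,t):y\in\operatorname{sing}\Sigma,\ t<0\}.\qquad∎$$

## 6. The singular set

We first show that flat sheets cannot cross.

**Lemma 8.** *Let $\mathbf C$ be a nonzero stationary integral cone of multiplicity one whose regular part is totally geodesic. Suppose that closed embedded hypersurfaces $N_i$ converge to $\mathbf C$ as measures, and smoothly near its regular points. If $\sup_i\int_{N_i\cap B_4}|A|^2<\infty$, then $\mathbf C$ is a hyperplane.*

*Proof.* The regular part has full measure. Each of its countably many components is an open subset of a hyperplane through the origin. If these hyperplanes all coincide, the constancy theorem finishes the proof.

Otherwise, take two distinct ones, $P_1$ and $P_2$, with unit normals $e_1,e_2$. Choose regular points $z_1\in P_1\setminus P_2$ and $z_2\in P_2\setminus P_1$ of unit length, with $T_{z_k}\mathbf C=P_k$. The 2-plane $\Pi=\operatorname{span}(z_1,z_2)$ meets $P_k$ transversally in the line $\mathbb Rz_k$.

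Put $f_k=|\langle\nu,e_k\rangle|$ for $k=1,2$, and fix a small $\delta>0$. On the regular part of $\mathbf C$, the functions $f_1,f_2$ take only countably many values. Choose a compact set $D\subset[0,1]$ that omits these values, such that $[0,1]\setminus D$ has measure less than $\delta$. Let
$$V_i=N_i\cap\overline B_3\cap\{f_1\in D\text{ or }f_2\in D\}.$$
The first variations of $N_i$ are bounded in $B_4$. By Allard's compactness theorem, $N_i\to\mathbf C$ there as varifolds. Hence $\mathcal H^n(V_i)\to0$, and $\int_{V_i}|A|\to0$ by the Cauchy–Schwarz inequality.

Apply Sard's theorem and the coarea formula to the projection $N_i\to\Pi^\perp$. They give points $w_i\to0$ in $\Pi^\perp$ such that $\Gamma_i=N_i\cap(\Pi+w_i)$ is a closed smooth 1-manifold and
$$\int_{\Gamma_i\cap V_i}|A|\,d\mathcal H^1\to0 .$$
Since $|\nabla f_k|\le|A|$, the values in $D$ taken by $f_k$ on $\Gamma_i\cap B_3$ form a set of measure $o(1)$. Thus $f_k$ oscillates by at most $\delta+o(1)$ on each component of $\Gamma_i\cap B_3$.

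By smooth convergence and transversality, $\Gamma_i$ contains points $z^i_k\to z_k$ with $f_k(z_k^i)\to1$. Let $\Gamma_i^k$ be the component of $\Gamma_i\cap B_3$ through $z_k^i$. For large $i$, we have $f_k\ge1-3\delta$ on $\Gamma_i^k$. Its unit tangent lies in $\Pi$ and has $e_k$-component at most $\sqrt{6\delta}$ in absolute value. So, suitably oriented, the tangent stays within $O(\sqrt\delta)$ of $z_k$.

Therefore $\Gamma_i^k$ is an arc that reaches $\partial B_3$ at both ends and is $O(\sqrt\delta)$-close to the segment $(-3,3)z_k$. The two arcs lie in the same 2-plane, so they intersect if $\delta$ is small. At an intersection point, the embedded hypersurface $N_i$ has a single normal line, and $f_1,f_2\ge1-3\delta$ there. This is impossible for small $\delta$, because $P_1\ne P_2$. ∎

We now treat both theorems together. In Theorem 1 we may assume $p\le n+1$, by Hölder's inequality. In Theorem 2 we put $p=2$ and $a=0$; then (1.2) follows from (1.3) and (F1). Set $d=n+2-p$.

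On $M^j_t$ let $\Phi=|\vec H-x^\perp/2t|$, and define spacetime measures
$$\sigma_j=(|A|-a\Phi)_+^p\ d(\mathcal H^n\llcorner M^j_t)\,dt .$$
By (1.2) and (5.2), they are locally uniformly bounded on $\mathbb R^{n+1}\times(-\infty,0)$. Pass to a subsequence with $\sigma_j\to\sigma$. Let $\sigma'$ be the restriction of $\sigma$ to the complement of $\mathcal S$. By smooth convergence, $\sigma'=|A|^p\,d\mu_t\,dt$ there.

For $X=(y,t_1)$, write
$$Q_r(X)=B_r(y)\times(t_1-r^2,t_1+r^2),\qquad\Theta(\sigma,X)=\limsup_{r\to0}r^{-d}\sigma(Q_r(X)).$$

**Lemma 9.** *A point $X$ does not belong to $\mathcal S$ if either*

- *$p>2$, $\Theta(\sigma,X)<\infty$ and $\Theta(\sigma',X)=0$; or*
- *$p=2$ and $\Theta(\sigma,X)=0$.*

*Proof.* Let $X=(y,t_1)$. We may assume $y\in\operatorname{spt}\mu_{t_1}$. In both cases $\Theta(\sigma',X)=0$.

*Step 1: thickness at small scales about $X$.* By (5.1) and (F2), for small $r$ and every $L>0$, the flows $M^j_t$ satisfy
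$$\limsup_j\ r^{-n}\iint_{Q_r(X)\cap\{|A|>L/r\}}|A|^2\,d\mathcal H^n dt\le2^pL^{2-p}\,r^{-d}\sigma(Q_{2r}(X)). \tag{6.1}$$
Consider their rescalings about $X$,
$$\Sigma^j_\tau=e^{\tau/2}(M^j_{t_1-e^{-\tau}}-y),\qquad\tau\ge0 .$$
By (5.3), they are thick for each fixed $\tau$. For $R\ge1$, use (6.1) with $r=2Re^{-\tau/2}$. It bounds the double upper limit in the definition of $\mathcal C$ by $C(n,R)L^{2-p}\Theta(\sigma,X)$. So $\mathcal C=0$ in both cases, and Proposition 6 gives (4.4) for these flows.

*Step 2: a tangent cone of multiplicity one.* The varifold $\mu_{t_1}$ has locally bounded mean curvature. So, for some $\rho_i\to0$, its dilates about $y$ by $1/\rho_i$ converge to a nonzero stationary integral cone $\mathbf C$.

Let $\mu^i_s$ be the parabolic dilate of the flow $\mu_t$ about $X$ by $1/\rho_i$. By self-similarity, $\mu_{t_1+\rho_i^2s}$ is a dilate of $\mu_{t_1}$ by a factor $1+O(\rho_i^2)$. Hence $\mu^i_s\to\mathbf C$ for every $s$.

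Choose $j(i)\to\infty$ so fast that the smooth flows
$$N^i_s=\rho_i^{-1}\big(M^{j(i)}_{t_1+\rho_i^2s}-y\big),\qquad-3<s<0,$$
have the following properties:

1. $\mathcal H^n\llcorner N^i_s\to\mathbf C$ for every rational $s$;
2. $(N^i_{-1})_i$ is thick;
3. $\sup_i\int_{-2}^{-1}\int_{N^i_s\cap B_4}|A|^2\,d\mathcal H^n ds<\infty$.

For property 2, note that $N^i_{-1}=\Sigma^{j(i)}_{\tau_i}$ with $\tau_i=-2\log\rho_i$. We require
$$m_K(\Sigma^{j(i)}_{\tau_i})\le\limsup_jm_K(\Sigma^j_{\tau_i})+1/i\qquad(K=1,\dots,i),$$
and use (4.4). Property 3 comes from (F1) and (6.1), with $r=4\rho_i$ and $L=1$.

By Lemma 7, $\mathbf C$ has multiplicity one.

*Step 3: the cone is a hyperplane.* By (F3), for each $s$ the convergence $\mu^i_s\to\mathbf C$ is smooth near the regular points of $\mathbf C$. The integral of $|A|^p$ over the regular part of the flow $\mu^i_s$ in $Q_R(0)$ equals $\rho_i^{-d}\sigma'(Q_{R\rho_i}(X))$, which tends to zero. By Fatou's lemma, the regular part of $\mathbf C$ is totally geodesic.

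A subsequence of the flows $N^i_s$ converges to a Brakke flow [I1]. For a Brakke flow, the integral of a nonnegative test function is monotone in time up to a linear term. So property 1 shows that the limit is the static flow $\mathbf C$. By (F4), the convergence is smooth near its regular points.

By property 3 and Fatou's lemma, there is $s\in[-2,-1]$ such that $\int_{N^i_s\cap B_4}|A|^2$ is bounded along a subsequence. Lemma 8 shows that $\mathbf C$ is a hyperplane. Thus $\mu_{t_1}$ has density one at $y$, and $X\notin\mathcal S$ by (F3). ∎

**End of the proof of Theorems 1 and 2.** Let $\mathcal P^k$ be Hausdorff measure for the parabolic metric, whose balls are the sets $Q_r(X)$. The Vitali covering lemma gives a standard estimate for any Radon measure $\tilde\sigma$. If $\Theta(\tilde\sigma,\cdot)>\lambda$ on a set $Z$, then
$$\mathcal P^d(Z)\le C\lambda^{-1}\tilde\sigma(O)\qquad\text{for every open }O\supset Z .$$
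It has three consequences:

- $\{\Theta(\sigma,\cdot)=\infty\}$ is $\mathcal P^d$-null;
- $\mathcal S\cap\{\Theta(\sigma',\cdot)>0\}$ is $\mathcal P^d$-null, because $\sigma'(\mathcal S)=0$;
- $\{\Theta(\sigma,\cdot)>0\}$ is a countable union of sets of finite $\mathcal P^d$ measure.

By Lemma 9, $\mathcal P^k(\mathcal S)=0$ for $k=n+2-p$ in Theorem 1, and for every $k>n$ in Theorem 2.

Given $\delta\in(0,\frac12)$, cover $\mathcal S\cap\{-2\le t\le-1\}$ by sets $Q_{\rho_i}(y_i,t_i)$ with $\sum\rho_i^k<\delta$. Averaging over $t\in[-2,-1]$, we find a time $t$ with
$$\sum_{i:\,|t-t_i|<\rho_i^2}\rho_i^{k-2}\le2\delta .$$
The corresponding balls $B_{\rho_i}(y_i)$ cover $\sqrt{-t}\,\operatorname{sing}\Sigma$.

If $k>2$, letting $\delta\to0$ gives $\mathcal H^{k-2}(\operatorname{sing}\Sigma)=0$. If $k\le2$, every term of the sum is at least $1>2\delta$. The sum is then empty, so $\operatorname{sing}\Sigma=\emptyset$. This proves both theorems. ∎

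**Proof of Corollary 3.** (a) Sufficiency is Theorem 1. Conversely, suppose all tangent flows are smooth with multiplicity one. By (F2) and (F4), every sequence $\Sigma_{\tau_j}$ with $\tau_j\to\infty$ has a subsequence that converges locally smoothly. Hence $\limsup_{\tau\to\infty}\sup_{\Sigma_\tau\cap B_R}|A|<\infty$ for every $R$, and (1.2) follows from (F1).

(b) The first condition gives (1.2) for every $p$. The Gauss equation $\mathrm{Scal}=H^2-|A|^2$ implies $(|A|-|H|)_+^2\le\mathrm{Scal}_-$. So the second condition gives (1.2) with $a=1$ and every $p$. By scale invariance, the third gives (1.2) with $a=1$ and $p=n$. Theorem 1 applies in each case. ∎

## References

[Al] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972), 417–491.

[An] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012), 1413–1418.

[BK] R. H. Bamler and B. Kleiner, *On the multiplicity one conjecture for mean curvature flows of surfaces*, arXiv:2312.02106.

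[B1] S. Brendle, *A sharp bound for the inscribed radius under mean curvature flow*, Invent. Math. 202 (2015), 217–237.

[B2] S. Brendle, *The logarithmic Sobolev inequality for a submanifold in Euclidean space*, Comm. Pure Appl. Math. 75 (2022), 449–454; arXiv:1908.10360.

[HW1] Y. Han and Z. Wang, *Singularities of mean curvature flow with bounded total curvature I: Tangent flow*, arXiv:2610.18197.

[HW2] Y. Han and Z. Wang, *Singularities of mean curvature flow with bounded total curvature II: Multiplicity one*, arXiv:2611.29956.

[Hu] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990), 285–299.

[I1] T. Ilmanen, *Elliptic regularization and partial regularity for motion by mean curvature*, Mem. Amer. Math. Soc. 108 (1994), no. 520.

[I2] T. Ilmanen, *Singularities of mean curvature flow of surfaces*, preprint (1995); arXiv:2601.21133.

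[L] Z. Liu, *Blow up of compact mean curvature flow solutions with bounded mean curvature*, arXiv:2403.16515.

[SWX] A. Sun, Z. Wang and J. Xue, *Multiplicity one for mean curvature flow of surfaces at the first singular time*, arXiv:2612.16874.

[V] J. J. L. Velázquez, *Curvature blow-up in perturbations of minimal cones evolving by mean curvature flow*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 21 (1994), 595–628.

[W1] B. White, *The nature of singularities in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 16 (2003), 123–138.

[W2] B. White, *A local regularity theorem for mean curvature flow*, Ann. of Math. 161 (2005), 1487–1519.
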